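\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\uaut}{\underline{aut}}
\DeclareMathOperator{\uend}{\underline{end}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\newcommand{\OO}{\mathcal O}
\newcommand{\FF}{\mathcal F}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}

\title{Quasi-hereditary Manin Hopf algebras beyond the Gorenstein case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Raedschelders and Van den Bergh proved that Manin's Hopf algebra $\uaut(A)$ is quasi-hereditary when $A$ is Koszul and Artin-Schelter regular. We replace regularity by a weaker condition, the Koszul property of an explicit finite dimensional algebra. This condition is necessary and sufficient for the natural highest weight structure to exist. It is satisfied by non-Gorenstein algebras of every positive global dimension, and by the very general quadratic algebra with $n$ generators and $m$ relations whenever $5\le m\le n^2/4$. We also show that some hypothesis is needed: in every global dimension $d\ge2$ there is a Koszul algebra $A$ such that $\uaut(A)$ is not quasi-hereditary for any order.
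\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
We work over an algebraically closed field $k$ of any characteristic. Manin \cite{Ma} attached to a graded algebra $A$ a universal coacting bialgebra $\uend(A)$ and a universal coacting Hopf algebra $\uaut(A)$. The comodules over $\uend(A)$ are understood for every Koszul algebra \cite{KV}. For $\uaut(A)$ the main result is due to Raedschelders and Van den Bergh \cite{RV}: if $A$ is Koszul and Artin-Schelter (AS) regular, then $\uaut(A)$ is a quasi-hereditary coalgebra.

Regularity provides an invertible determinant, in terms of which all duals can be expressed, and it is suggested in \cite{RV} that a Gorenstein condition is indispensable. At the other extreme, one could hope that the theorem holds for all Koszul algebras of finite global dimension. We show that neither is the case, and we determine exactly when the natural extension of the highest weight structure of \cite{RV} exists.

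\subsection{Main results}
Let $A=TV/(R)$ be a quadratic algebra with $0<\dim V<\infty$. Put $R_0=k$, $R_1=V$ and $R_a=\bigcap_{i+j+2=a}V^iRV^j$, omitting tensor signs. We assume that the quadratic dual $A^!=\bigoplus_aR_a^*$ is finite dimensional, with top degree $d$. If $A$ is Koszul, this says that $A$ has global dimension $d$.

We embed $A^!$ in a graded Frobenius algebra $F(A)$. If $A^!$ is Frobenius, then $F(A)=A^!$ with its $\NN$-grading. Otherwise $F(A)$ is the trivial extension $A^!\ltimes(A^!)^*$, with the $\NN^2$-grading
\[
F(A)_{(a,0)}=A^!_a,\qquad F(A)_{(d-a,1)}=(A^!_a)^*.
\]
The \emph{unfolding} of an $\NN^s$-graded algebra $F$ is
\[
\widetilde F=\bigoplus_wF_{|w|}\otimes w\ \subset\ F\otimes k\langle e_1,\dots,e_s\rangle,
\]
where $w$ runs over the words in $e_1,\dots,e_s$ and $|w|\in\NN^s$ is the multidegree of $w$. We call $F$ \emph{totally Koszul} if $\widetilde F$, graded by word length, is Koszul. We call $A$ \emph{weakly regular} if $F(A)$ is totally Koszul.

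A weakly regular algebra is Koszul (see \S\ref{sec:K}). When $A^!$ is Frobenius, the unfolding is $A^!$ itself, so by \cite{Sm} weak regularity means that $A$ is Koszul and AS-regular.

The weights form a monoid $\Lambda_A$. If $A^!$ is Frobenius, it is the monoid $\langle r_1,\dots,r_{d-1},r_d^{\pm1}\rangle$ of \cite{RV}. Otherwise it is free on symbols $r_a^{(j)}$, with $1\le a\le d$ and $j\ge0$, which stand for the iterated duals of $R_a$. A weight $\lambda$ determines a tensor product $M(\lambda)$ of the corresponding comodules. The inclusions $R_{a+b}\subset R_aR_b$ and duality yield maps $\phi$ which lengthen a word and maps $\theta$ which shorten it. These are defined in \S\ref{sec:weights}. They generate a partial order on $\Lambda_A$, and we put
\begin{equation}\label{eq:std}
\begin{aligned}
\nabla(\lambda)&=\coker\Big(\bigoplus_{\phi:\mu\to\lambda}M(\mu)\to M(\lambda)\Big),\\
\Delta(\lambda)&=\ker\Big(M(\lambda)\to\bigoplus_{\theta:\lambda\to\mu}M(\mu)\Big).
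\end{aligned}
\end{equation}

\begin{theorem}\label{thm:A}
Let $A$ be a quadratic algebra with $\dim A^!<\infty$. The following are equivalent.
\begin{enumerate}
\item $A$ is weakly regular.
\item $\uaut(A)$ is quasi-hereditary with respect to $(\Lambda_A,\le)$, with standard comodules $\Delta(\lambda)$ and costandard comodules $\nabla(\lambda)$.
\end{enumerate}
\end{theorem}

The theorem of \cite{RV} is the implication (1)$\Rightarrow$(2) for Frobenius $A^!$. Several of its consequences extend as well. Write $\FF(\Delta)$ and $\FF(\nabla)$ for the classes of comodules filtered by standard and by costandard comodules.

\begin{corollary}\label{cor:B}
Let $A$ be weakly regular of global dimension $d$.
\begin{enumerate}
\item $\FF(\Delta)$ and $\FF(\nabla)$ are stable under tensor products and contain every $M(\lambda)$.
\item The representation ring of $\uaut(A)$ is the monoid ring $\ZZ[\Lambda_A]$.
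\item The canonical map $\uend(A)\to\uaut(A)$ is injective.
\item The monoidal category of $\uaut(A)$-comodules depends only on $d$ and on whether $A$ is AS-regular.
\end{enumerate}
\end{corollary}

The new class is large. Below, \emph{very general} means that $R$ lies outside a countable union of proper closed subsets of the relevant Grassmannian.

\begin{theorem}\label{thm:C}
\begin{enumerate}
\item For every $d\ge1$ there is a weakly regular algebra of global dimension $d$ which is not AS-regular.
\item If such an algebra has $d=2$, $n$ generators and $m$ relations, then $4\le m\le n^2/4$.
\item Suppose that $5\le m\le n^2/4$, or that $m=4$ and $n\ge6$ is even. Then algebras as in (2) exist over $k$, and the very general quadratic algebra with $n$ generators and $m$ relations is one of them.
\end{enumerate}
\end{theorem}

Put $\rho=\min(m,n^2-m)$. The very general quadratic algebra is Koszul precisely when $\rho\le n^2/4$ \cite[Ch.~6]{PP}. We cover this whole range apart from three values of $\rho$.

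\begin{corollary}\label{cor:D}
If $\rho\le n^2/4$ and $\rho\notin\{2,3,4\}$, then $\uaut(A)$ is quasi-hereditary for the very general quadratic algebra $A$ with $n$ generators and $m$ relations.
\end{corollary}

Finally, the unconditional statement is false.

\begin{theorem}\label{thm:E}
The algebra
\begin{equation}\label{eq:counter}
k\langle x_1,x_2,x_3,x_4\rangle/(x_1x_2+x_2x_3+x_3x_4,\ (x_2+x_3)x_2)
\end{equation}
is Koszul of global dimension $2$, and its Manin Hopf algebra is not quasi-hereditary for any order. There are such Koszul algebras in every global dimension $d\ge2$.
\end{theorem}

Two questions remain open. Theorem \ref{thm:A} does not exclude a highest weight structure with other weights when $A$ is not weakly regular, for example when $d=2$ and $m\in\{2,3\}$. We also do not decide whether Theorem \ref{thm:C}(3) holds for $m=4$ when $n$ is odd or equal to $4$.

\subsection{Multigraded Frobenius algebras}
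Passing to the trivial extension creates an invertible determinant where $A$ has none. We therefore attach a Hopf algebra to a multigraded Frobenius algebra $F$, and we prove that it has the expected quasi-hereditary structure if and only if $F$ is totally Koszul (Theorem \ref{thm:main}). For $F=F(A)$ we recover $\uaut(A)$ by restricting to a saturated submonoid of the weights.

\subsection{Relation with other work}
Our proof of sufficiency follows the strategy of \cite{RV}. The maps $\phi$ and $\theta$, the shape of the exact sequence in Proposition \ref{prop:fund}, and the use of coevaluation in Lemma \ref{lem:nonzero} come from that paper. The new points are the multigraded setting, the criterion and its necessity, and the examples. Later work such as \cite{CWW,HNVVW} concerns regular or superpotential algebras, where a determinant is available.

For $d=1$ the algebra $A$ is free, and $\uaut(A)$ is the free Hopf algebra on a matrix coalgebra. Its representation ring was found by Chirvasitu \cite{Ch}. Flake, Gruber and Heidersdorf \cite{FGH}, using \cite{FG}, obtained a highest weight structure for the variant with bijective antipode. In this case our complexes $K(\lambda)$ are, up to duality, tensor products of the continuants studied in \cite{CE}. We claim no novelty for $d=1$.

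\section{Preliminaries}

\subsection{Notation and conventions}\label{sec:conv}
Comodules are right comodules. The left-handed convention of \cite{RV} is recovered by passing to opposite algebras. A finite dimensional comodule $X$ over a Hopf algebra has a dual $X^*$, with colinear evaluation $X^*X\to k$ and coevaluation $k\to XX^*$. A complex is \emph{acyclic} if its homology vanishes in positive degrees.

A graded coaction on $A$ is a comodule structure on $V$ for which $R\subset VV$ is a subcomodule. By transposition, coactions of a Hopf algebra $H$ on $A$ correspond to coactions of $H^{\mathrm{op,cop}}$ on $(A^!)^{\mathrm{op}}$. Thus
\begin{equation}\label{eq:dual}
\uaut((A^!)^{\mathrm{op}})\cong\uaut(A)^{\mathrm{op,cop}}.
\end{equation}

\subsection{Distributive collections}
Subspaces $X_1,\dots,X_l$ of a finite dimensional space $W$ form a \emph{distributive} collection if some basis of $W$ contains a basis of each $X_i$. By Backelin's theorem \cite[Ch.~2, \S4]{PP}, the subspaces $V^iRV^j$ of a fixed power of $V$ form a distributive collection when $A$ is Koszul.

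\begin{lemma}\label{lem:dist}
For a distributive collection, the complex with terms $\bigoplus_{|I|=j}\bigcap_{i\in I}X_i$ and signed inclusions as differentials is acyclic.
\end{lemma}
\begin{proof}
A basis vector lying in no $X_i$ contributes $k$ in degree $0$. Every other basis vector contributes the augmented chain complex of a simplex.
\end{proof}

\subsection{Quasi-hereditary coalgebras}\label{sec:qh}
A subset of a poset is \emph{saturated} if it is closed downwards. Suppose that the simple comodules $L(\lambda)$ of a coalgebra are indexed by a poset in which each element has finitely many predecessors. Following \cite{Do}, the coalgebra is \emph{quasi-hereditary} if for each finite saturated $\sigma$ the largest subcoalgebra with simple comodules indexed by $\sigma$ is dual to a finite dimensional algebra which is quasi-hereditary for $(\sigma,\le)$. The costandard comodule of weight $\lambda$ then has socle $L(\lambda)$, and its other composition factors have smaller weights. Moreover $\Ext^1(L(\lambda),L(\lambda))=0$. Quasi-heredity passes to the co-opposite coalgebra.

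We use the following standard facts \cite{DR}. Let $e$ be an idempotent in a finite dimensional algebra $E$, such that $eEe=ke\neq0$ and $EeE$ is a projective left module. Then $EeE$ is a heredity ideal. Exactly one simple module is not killed by $e$. Its projective cover is $Ee$, its injective hull is $(eE)^*$, and it occurs once in each.

\section{From Frobenius algebras to Hopf algebras}

\subsection{The Frobenius relations}
Order $\NN^s$ componentwise, fix $0\ne\omega\in\NN^s$, and write $\bar x=\omega-x$. From now on $F=\bigoplus_{0\le x\le\omega}F_x$ is a finite dimensional graded algebra such that
\begin{itemize}
\item $F_0=k$, and $F_\omega$ is identified with $k$;
\item multiplication $F_x\times F_{\bar x}\to F_\omega$ is a perfect pairing;
\item multiplication $F_x\times F_y\to F_{x+y}$ is non-zero whenever $x+y\le\omega$.
\end{itemize}
The algebra $F(A)$ has these properties, with $\omega=d$ or $\omega=(d,1)$.

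Put $C_x=F_x^*$, so that $C_x=0$ for $x\not\le\omega$. Transposing the multiplication and the Frobenius comultiplication of $F$ gives a coassociative coproduct and an associative product with components
\[
\phi_{x,y}:C_{x+y}\to C_xC_y,\qquad\theta_{x,y}:C_xC_y\to C_{x+y-\omega}.
\]
The maps $\phi_{x,0},\phi_{0,x},\theta_{x,\omega},\theta_{\omega,x}$ are identities. The Frobenius relations \cite[\S2.3]{Ko} read
\begin{equation}\label{eq:frob}
\begin{aligned}
(1\otimes\theta_{y,z})(\phi_{x,y}\otimes1)&=\phi_{x,y+z-\omega}\,\theta_{x+y,z}&&(x+y\le\omega\le y+z),\\
(\theta_{x,y}\otimes1)(1\otimes\phi_{y,z})&=\phi_{x+y-\omega,z}\,\theta_{x,y+z}&&(y+z\le\omega\le x+y).
\end{aligned}
\end{equation}

\subsection{The monoid $\Lambda$}\label{sec:weights}
Let $\Lambda$ be the monoid freely generated by \emph{letters} $r_x$, for $0<x<\omega$, and an invertible element $\delta$. Put $r_0=1$ and $r_\omega=\delta$. Each element has a unique expression
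\[
\lambda=\delta^{p_0}r_{x_1}\delta^{p_1}\cdots r_{x_l}\delta^{p_l}
\]
in which the $r_{x_i}$ are letters. We call $l=l(\lambda)$ its length and $p_i$, for $0<i<l$, the exponent of its $i$-th \emph{gap}. Put $M(\lambda)=C_{x_1}\cdots C_{x_l}$. Then $M(\lambda\mu)=M(\lambda)M(\mu)$.

For letters $r_x,r_y$ and $u,v\in\Lambda$, tensoring $\phi_{x,y}$ and $\theta_{x,y}$ with identities gives the \emph{elementary maps}
\begin{align*}
\phi&:M(ur_{x+y}v)\to M(ur_xr_yv)&&(x+y\le\omega),\\
\theta&:M(ur_x\delta^{-1}r_yv)\to M(ur_{x+y-\omega}v)&&(x+y\ge\omega).
\end{align*}
We often omit $M$ when naming such a map. In both cases we declare the shorter word smaller than the longer one. This generates a partial order compatible with multiplication. Each element has finitely many predecessors, and $\mu<\lambda$ implies $l(\mu)<l(\lambda)$. Define $\nabla(\lambda)$ and $\Delta(\lambda)$ by \eqref{eq:std}.

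Let $*$ be the anti-automorphism of $\Lambda$ with $r_x^*=r_{\bar x}\delta^{-1}$ and $\delta^*=\delta^{-1}$. By \eqref{eq:frob}, the elementary maps $1\to r_xr_x^*$ and $r_x^*r_x\to1$ satisfy the zigzag identities. Nesting them identifies $M(\lambda^*)$ with $M(\lambda)^*$, in such a way that evaluation and coevaluation are composites of elementary maps. By \eqref{eq:frob} and (co)associativity, the transposes of the maps $\theta$ out of $\lambda$ are exactly the maps $\phi$ into $\lambda^*$. Hence
\begin{equation}\label{eq:duality}
\nabla(\lambda^*)=\Delta(\lambda)^*.
\end{equation}

\subsection{The coalgebras $\OO(\pi)$}\label{sec:O}
For a saturated subset $\pi\subset\Lambda$, let $\OO(\pi)$ be the quotient of $\bigoplus_{\lambda\in\pi}M(\lambda)^*M(\lambda)$ by the relations $\xi\otimes f(m)=f^*(\xi)\otimes m$, where $f$ runs over the elementary maps between words in $\pi$. This is the usual coend construction \cite{Pa}. It is the universal coalgebra coacting on the $M(\lambda)$, $\lambda\in\pi$, so that these maps are colinear. Its dual $E(\pi)$ is the algebra of families of endomorphisms $(g_\lambda)_{\lambda\in\pi}$ commuting with them. Also $\OO(\pi)$ is the direct limit of the $\OO(\sigma)$ for finite saturated $\sigma\subset\pi$.

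If $\pi$ is a submonoid, concatenation makes $\OO(\pi)$ a bialgebra. It is universal for those coactions which in addition are \emph{multiplicative}: $M(1)$ is trivial, and $M(\lambda\mu)=M(\lambda)M(\mu)$ as comodules.

Suppose moreover that $\pi^*\subset\pi$, and let $z^\lambda$ be the matrix of coefficients of $M(\lambda)$. Evaluation and coevaluation are colinear, so $z^\lambda$ is invertible. Its inverse is the transpose of $z^{\lambda^*}$, taken in the dual basis. The inverse matrices again intertwine the elementary maps. Hence $z^\lambda\mapsto(z^\lambda)^{-1}$ defines an antipode, and $\OO(\pi)$ is a Hopf algebra. For $\pi=\Lambda$ the antipode is bijective, since $*$ is.

\subsection{The complexes $K(\lambda)$}\label{sec:K}
Let $\mathbf x=(x_1,\dots,x_l)$ be a sequence in $\NN^s\setminus\{0\}$. For $I\subset\{1,\dots,l-1\}$, replace the $i$-th comma by a plus sign for each $i\in I$. If $(y_1,y_2,\dots)$ is the result, put $C_I=C_{y_1}C_{y_2}\cdots$. Let $K(\mathbf x)$ be the complex with $K_j(\mathbf x)=\bigoplus_{|I|=j}C_I$, whose differential is the alternating sum of the maps $\phi:C_I\to C_{I\setminus\{i\}}$. For the empty sequence we take $k$.

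The complex is zero if some $x_i\not\le\omega$, and $K(\mathbf u,\omega,\mathbf v)=K(\mathbf u)K(\mathbf v)$. Sorting the sets $I$ according to whether they contain a given index yields an exact sequence
\begin{equation}\label{eq:ses}
0\to K(\mathbf u,x)K(y,\mathbf v)\to K(\mathbf u,x,y,\mathbf v)\to K(\mathbf u,x+y,\mathbf v)[1]\to0.
\end{equation}
Its connecting map is induced, up to sign, by $\phi_{x,y}$.

For $\lambda\in\Lambda$, cut the sequence of its letters at the gaps with non-zero exponent, and let $K(\lambda)$ be the tensor product of the resulting complexes. Then $K_0(\lambda)=M(\lambda)$, the other terms are sums of spaces $M(\mu)$ with $\mu<\lambda$, and the components of the differential are elementary maps up to sign. In particular $K(\lambda)$ is a complex of comodules with $H_0K(\lambda)=\nabla(\lambda)$.

\begin{lemma}\label{lem:koszul}
$F$ is totally Koszul if and only if all $K(\mathbf x)$ are acyclic. In that case all $K(\lambda)$ are acyclic.
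\end{lemma}
\begin{proof}
Identify $e_i$ with the $i$-th basis vector of $\NN^s$. The reduced cobar complex computing $\Ext_{\widetilde F}(k,k)$ is graded by words. Its component of degree $e_{i_1}\cdots e_{i_l}$ is $K(e_{i_1},\dots,e_{i_l})$, with $K_j$ in cohomological degree $l-j$. So $F$ is totally Koszul exactly when these particular complexes are acyclic.

Assume that they are. We use induction on $\sum_i(\|x_i\|-1)$, where $\|x\|$ is the sum of the coordinates of $x$. If this number is positive, then $\mathbf x=(\mathbf u,x+y,\mathbf v)$ with $x,y\ne0$. The first two complexes in \eqref{eq:ses} are acyclic by induction, so $H_jK(\mathbf x)=0$ for $j>0$.
\end{proof}

For $F=F(A)$, the complexes $K(e_1,\dots,e_1)$ make up the cobar complex of $A^!$. Thus a weakly regular algebra is Koszul.

\section{Recovering $\uaut(A)$}

In this section $F=F(A)$. If $A^!$ is Frobenius, put $\Lambda_A=\Lambda$. Otherwise write $r_a=r_{(a,0)}$ and $\bar r_a=r_{(d-a,1)}$ for $1\le a\le d$. The images of $r_a$ under the powers of $*$ are
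\[
r_a^{(2i)}=\delta^ir_a\delta^{-i},\qquad r_a^{(2i+1)}=\delta^i\bar r_a\delta^{-i-1}.
\]
Let $\Lambda_A$ be the submonoid generated by the $r_a^{(j)}$ with $j\ge0$. It is free on them, because the first letter of a word and the exponent preceding it determine the first generator. In both cases $M(r_a)=R_a$ and $\Lambda_A^*\subset\Lambda_A$. Let $\Lambda^+$ be the submonoid generated by $r_1,\dots,r_d$.

\begin{proposition}\label{prop:aut}
$\Lambda^+$ and $\Lambda_A$ are saturated, $\OO(\Lambda^+)=\uend(A)$, and $\OO(\Lambda_A)=\uaut(A)$.
\end{proposition}
\begin{proof}
An elementary map whose longer word lies in $\Lambda^+$ is induced by an inclusion $R_{a+b}\subset R_aR_b$. So $\Lambda^+$ is saturated. A coaction on $A$ extends uniquely to multiplicative coactions for which these inclusions are colinear, since each $R_a$ is a subcomodule of $V^a$. This proves the claims about $\Lambda^+$.

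Now let a Hopf algebra coact on $A$. We must extend these coactions uniquely to $\Lambda_A$. Uniqueness holds because $M(\lambda^*)$ has to be the dual comodule of $M(\lambda)$.

Suppose that $A^!$ is Frobenius. Take $M(\delta^{-1})=R_d^{-1}$ and extend multiplicatively. The colinear, non-degenerate copairing $k\to R_aR_{d-a}R_d^{-1}$ identifies $R_{d-a}R_d^{-1}$ with the comodule $R_a^*$. So $\theta_{d-a,a}$ is colinear. By \eqref{eq:frob} we have $\theta_{x,y}=(\theta_{x,\bar x}\otimes1)(1\otimes\phi_{\bar x,x+y-\omega})$, so every $\theta$ is colinear.

Suppose that $A^!$ is not Frobenius. The gap in $r_a^{(j)}r_b^{(j')}$ has exponent $\lfloor j'/2\rfloor-\lceil j/2\rceil$. Listing the cases in which this is $0$ or $-1$ gives all elementary maps at such a gap. They are the maps $1\to r_a^{(i)}r_a^{(i+1)}$ and $r_a^{(i+1)}r_a^{(i)}\to1$, together with the following, where $j\ge0$ is even and $c=a+b\le d$:
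\begin{align*}
&\text{(i)}\ \ r_c^{(j)}\to r_a^{(j)}r_b^{(j)},&&\text{(ii)}\ \ r_a^{(j+1)}r_c^{(j)}\to r_b^{(j)},\\
&\text{(iii)}\ \ r_a^{(j+1)}\to r_b^{(j)}r_c^{(j+1)},&&\text{(iv)}\ \ r_b^{(j+1)}r_a^{(j+1)}\to r_c^{(j+1)},\\
&\text{(v)}\ \ r_b^{(j+1)}\to r_c^{(j+1)}r_a^{(j+2)},&&\text{(vi)}\ \ r_c^{(j+2)}r_b^{(j+1)}\to r_a^{(j+2)}.
\end{align*}
Hence $\Lambda_A$ is saturated. Give $M(r_a^{(i+1)})$ the comodule structure dual to that of $M(r_a^{(i)})$, and extend multiplicatively. The evaluations and coevaluations are then colinear.

A colinear map $X\to YZ$ has a colinear mate $Y^*X\to Z$, and a colinear map $XY\to Z$ has a colinear mate $X\to ZY^*$. By \eqref{eq:frob}, each map in the list is the mate of the preceding one, and the mate of (vi) is (i) with $j$ replaced by $j+2$. Since (i) is colinear for $j=0$, all of them are colinear.
\end{proof}

\section{When $\uaut(A)$ is quasi-hereditary}

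\subsection{Standard and costandard comodules}
In this subsection and the next, $F$ is totally Koszul. Let $r_x,r_y$ be letters with $x+y\le\omega$. Lemma \ref{lem:koszul} and \eqref{eq:ses} give an exact sequence of comodules
\begin{equation}\label{eq:nabla}
0\to N\to\nabla(ur_x)\nabla(r_yv)\to\nabla(ur_xr_yv)\to0.
\end{equation}
Here $N=\nabla(ur_{x+y}v)$ if $x+y<\omega$, and $N=\nabla(u\delta)\nabla(v)$ if $x+y=\omega$. The first map is induced by $\phi_{x,y}$.

\begin{lemma}\label{lem:nonzero}
The composite $c_\lambda:\Delta(\lambda)\to M(\lambda)\to\nabla(\lambda)$ is non-zero.
\end{lemma}
\begin{proof}
By \eqref{eq:duality}, $c_\lambda$ is the image of the coevaluation element in $\nabla(\lambda)\nabla(\lambda^*)$. We use induction on $l(\lambda)$, the case of length $0$ being clear. A final power of $\delta$ does not change the linear map $c_\lambda$, so we may assume $\lambda=\mu r_x$. Apply \eqref{eq:nabla} with $u=\mu$, $y=\bar x$ and $v=\delta^{-1}\mu^*$. We get an injection $\nabla(\mu)\nabla(\mu^*)\to\nabla(\lambda)\nabla(\lambda^*)$. It sends $c_\mu$ to $c_\lambda$, because coevaluations are nested.
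\end{proof}

\subsection{The fundamental exact sequence}
Let $F'$ be a second totally Koszul algebra with the same $\omega$, and mark the objects attached to it with a prime. Let $E(\sigma;F,F')$ be the space of families $g_\mu:M(\mu)\to M'(\mu)$, $\mu\in\sigma$, which commute with the elementary maps. Thus $E(\sigma;F,F)=E(\sigma)$.

\begin{proposition}\label{prop:fund}
Let $\lambda$ be a maximal element of a finite saturated set $\sigma$, and put $\tau=\sigma\setminus\{\lambda\}$. Restriction gives an exact sequence
\[
0\to\Hom_k(\nabla(\lambda),\Delta'(\lambda))\to E(\sigma;F,F')\to E(\tau;F,F')\to0.
\]
\end{proposition}
\begin{proof}
The elementary maps in $\sigma$ involving $\lambda$ are the maps $\phi_i$ into $\lambda$ and the maps $\theta_j$ out of $\lambda$, indexed by gaps. So the kernel consists of the $g_\lambda$ with $g_\lambda\phi_i=0$ and $\theta'_jg_\lambda=0$ for all $i,j$, as claimed.

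For surjectivity, let $g\in E(\tau;F,F')$. Put $U=\sum_i\operatorname{im}\phi_i$, and let $p:M(\lambda)\to Q=M(\lambda)/\Delta(\lambda)$ be the projection. By acyclicity, $U=\coker(K_2(\lambda)\to K_1(\lambda))$. This presentation involves only words in $\tau$ and elementary maps, so $g$ induces a map $g_U:U\to U'$. The transpose of $K(\lambda^*)$ presents $Q$ as a kernel in the same way, so $g$ induces $g_Q:Q\to Q'$.

We claim that $p'g_U=g_Qp$ on $U$. It suffices to write each $\theta_j\phi_i$ as a composite of elementary maps within $\tau$, by a formula independent of $F$. We have $i\ne j$, since the two gaps have different exponents. If $|i-j|\ge2$, the two maps act on disjoint factors and may be applied in the opposite order. If $j=i+1$, then $\lambda=ur_xr_y\delta^{-1}r_zv$, and \eqref{eq:frob} expresses $\theta_j\phi_i$ as
\[
ur_{x+y}\delta^{-1}r_zv\longrightarrow ur_{x+y+z-\omega}v\longrightarrow ur_xr_{y+z-\omega}v.
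\]
The first arrow is the identity if $x+y=\omega$, and the second is the identity if $y+z=\omega$. Otherwise they are elementary. All three words are smaller than $\lambda$. The case $j=i-1$ uses the other relation in \eqref{eq:frob}. This proves the claim.

Choose a complement $W$ of $U$ in $M(\lambda)$. Define $g_\lambda$ to be $g_U$ on $U$, and any lift of $g_Qp$ through $p'$ on $W$. Then $g_\lambda$ restricts to $g_U$ and satisfies $p'g_\lambda=g_Qp$. So it extends $g$.
\end{proof}

\begin{proposition}\label{prop:qh}
For every saturated $\pi\subset\Lambda$, the coalgebra $\OO(\pi)$ embeds in $\OO(\Lambda)$. It is quasi-hereditary for $(\pi,\le)$, with standard and costandard comodules \eqref{eq:std}.
\end{proposition}
\begin{proof}
Take $F'=F$ in Proposition \ref{prop:fund}. As an $E(\sigma)$-bimodule the kernel is $J=\Delta(\lambda)\otimes\nabla(\lambda)^*$. Its multiplication is
\[
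(a\otimes\xi)(b\otimes\eta)=\xi(c_\lambda b)\,a\otimes\eta.
\]
By Lemma \ref{lem:nonzero} we can choose $a,\xi$ with $\xi(c_\lambda a)=1$. Then $e=a\otimes\xi$ is an idempotent. Writing $E=E(\sigma)$, we have
\[
eEe=ke,\qquad Ee\cong\Delta(\lambda),\qquad(eE)^*\cong\nabla(\lambda),\qquad EeE=J\cong(Ee)^{\dim\nabla(\lambda)}.
\]
By \S\ref{sec:qh}, $J$ is a heredity ideal, and $E(\sigma)$ has exactly one simple module $L(\lambda)$ which is not an $E(\tau)$-module. It is the top of $\Delta(\lambda)$ and the socle of $\nabla(\lambda)$, and it occurs once in each.

Removing maximal elements one at a time gives a heredity chain, and shows that the simple $E(\sigma)$-modules are the $L(\mu)$ with $\mu\in\sigma$. The modules $\Delta(\lambda)$ and $\nabla(\lambda)$ are defined over $E(\{\mu\mid\mu\le\lambda\})$, so their other composition factors have weights smaller than $\lambda$. The chain filters the projective cover of $L(\mu)$ by modules $\Delta(\lambda)$, with multiplicities $[\nabla(\lambda):L(\mu)]$. Hence $E(\sigma)$ is quasi-hereditary for $(\sigma,\le)$, with the stated standard and costandard modules.

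For finite saturated $\sigma\subset\sigma'$ the map $E(\sigma')\to E(\sigma)$ is onto. So all maps in the direct system $(\OO(\sigma))_\sigma$ are injective. An $E(\sigma')$-module whose composition factors have weights in $\sigma$ is killed, in turn, by the idempotents attached to the elements of $\sigma'\setminus\sigma$. It is therefore an $E(\sigma)$-module. Thus, for $\sigma\subset\pi$, the coalgebra $\OO(\sigma)$ is the largest subcoalgebra of $\OO(\pi)$ with simple comodules indexed by $\sigma$.
\end{proof}

\subsection{Statement and proof of the main theorem}
We no longer assume that $F$ is totally Koszul.

\begin{theorem}\label{thm:main}
Let $\pi=\Lambda$, or let $F=F(A)$ and $\pi=\Lambda_A$. Then $\OO(\pi)$ is quasi-hereditary for $(\pi,\le)$, with standard and costandard comodules \eqref{eq:std}, if and only if $F$ is totally Koszul.
\end{theorem}

By Proposition \ref{prop:aut}, this contains Theorem \ref{thm:A}.

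\begin{proof}
Sufficiency is Proposition \ref{prop:qh}. Conversely, assume that $\OO(\pi)$ has the stated structure. By \eqref{eq:std} and induction, every composition factor of $M(\kappa)$ has weight at most $\kappa$. Also $L(\kappa)$ is a subquotient of $M(\kappa)$. A word $\eta$ of length one is minimal, so $M(\eta)=\nabla(\eta)$ is simple.

We show by induction on length that $K(\lambda)$ is acyclic for $\lambda\in\pi$. This is clear in length at most one. Otherwise write $\lambda=\xi\eta\nu$ with $\xi,\eta,\nu\in\pi$, where $\xi$ and $\eta$ have length one and letters $r_x$ and $r_y$. If there is no map $\phi$ into $\xi\eta$, then $K(\lambda)=M(\xi)K(\eta\nu)$ is acyclic.

Otherwise let $\phi:\zeta\to\xi\eta$ be this map. Here $l(\zeta)\le1$, and $l(\zeta)=0$ exactly when $y=\bar x$. The sequence \eqref{eq:ses} gives
\[
0\to M(\xi)K(\eta\nu)\to K(\lambda)\to K(\zeta\nu)[1]\to0.
\]
By induction it suffices to prove that the connecting map $\alpha:\nabla(\zeta\nu)\to M(\xi)\nabla(\eta\nu)$ is injective.

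The mate $M(\xi^*)M(\zeta)\to M(\eta)$ of $\phi$ is non-zero and has simple target, so it is onto. Consequently the mate
\[
\beta:M(\xi^*)\nabla(\zeta\nu)\to\nabla(\eta\nu)
\]
of $\alpha$ is onto. Suppose that $\alpha$ is not injective. Then it kills the socle $L(\zeta\nu)$, and $\beta$ factors through $M(\xi^*)\otimes(\nabla(\zeta\nu)/L(\zeta\nu))$. So $L(\eta\nu)$ is a composition factor of $M(\xi^*)L(\kappa)$, and hence of $M(\xi^*\kappa)$, for some $\kappa<\zeta\nu$. It follows that $\eta\nu\le\xi^*\kappa$. On the other hand,
\[
l(\xi^*\kappa)=1+l(\kappa)\le l(\zeta\nu)\le l(\eta\nu).
\]
Therefore $l(\zeta)=1$ and $\eta\nu=\xi^*\kappa$. Comparing first letters gives $y=\bar x$, which means $l(\zeta)=0$. This contradiction completes the induction.

For any letters $r_{x_1},\dots,r_{x_l}$, the word $r_{x_1}\cdots r_{x_l}\delta^{-p}$ lies in $\pi$ for a suitable $p$. When $\pi\ne\Lambda$, take for $p$ the number of letters of the form $\bar r_a$. So $K(\mathbf x)$ is acyclic whenever $0<x_i<\omega$ for all $i$. Any other $K(\mathbf x)$ is zero or a tensor product of such complexes. Now apply Lemma \ref{lem:koszul}.
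\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:B}]
(1) The product $\nabla(\lambda)\nabla(\mu)$ either equals $\nabla(\lambda\mu)$ or is the middle term of a sequence \eqref{eq:nabla}. By induction on $l(\lambda\mu)$, it is filtered by costandard comodules of weights at most $\lambda\mu$. The statement for $\Delta$ follows from \eqref{eq:duality}, since duality is an anti-equivalence over $\OO(\Lambda)$. Each $M(\lambda)$ is a product of comodules $M(\xi)=\Delta(\xi)=\nabla(\xi)$ with $l(\xi)\le1$.

(2) The classes $[M(\lambda)]$ are multiplicative in $\lambda$ and unitriangular with respect to the classes $[L(\lambda)]$.

(3) This follows from Propositions \ref{prop:aut} and \ref{prop:qh}.

(4) Let $A'$ be a second algebra with the same invariants. Then $F=F(A)$ and $F'=F(A')$ have the same $\omega$, and $\Lambda_A=\Lambda_{A'}$. Repeat the construction of \S\ref{sec:O} with $M'(\lambda)^*M(\lambda)$ in place of $M(\lambda)^*M(\lambda)$, and also with the roles of $F$ and $F'$ exchanged. Together with $\uaut(A)$ and $\uaut(A')$, the two resulting algebras form a cogroupoid with two objects in the sense of \cite[\S2]{Bi}. Its coproducts are the matrix coproducts, and its antipodes are given by the inverse matrices, as in \S\ref{sec:O}.

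By Proposition \ref{prop:fund}, the dual of each new algebra surjects onto the one-dimensional space attached to $\sigma=\{1\}$. So all four algebras are non-zero. The Hopf algebras in a cogroupoid with this property have monoidally equivalent comodule categories \cite[\S2.2]{Bi}.
\end{proof}

\section{Weakly regular algebras which are not Gorenstein}

\subsection{Examples in every global dimension}
We adapt the lattice argument for Segre and Veronese algebras \cite[Ch.~3, \S2]{PP}.

\begin{proof}[Proof of Theorem \ref{thm:C}(1)]
Let $B$ be the exterior algebra on $2d+1$ generators. It is Koszul, and it is a symmetric Frobenius algebra because $2d+1$ is odd. Consider the subalgebra $F$ of the ordinary tensor product $B\otimes B$ given by
\[
F_{(a,b)}=B_{2a+b}\otimes B_{a+(d+1)b},\qquad(a,b)\in\NN^2.
\]
This space is non-zero exactly when $(a,b)\le\omega=(d,1)$, and $F_\omega$ is the socle of $B\otimes B$. So $F$ is symmetric Frobenius. It is therefore the trivial extension of $\Gamma=\bigoplus_aF_{(a,0)}$.

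Let $c_1,\dots,c_l$ be positive integers. The subspaces
\[
B_{c_1}^*\cdots B^*_{c_i+c_{i+1}}\cdots B^*_{c_l}\subset B^*_{c_1}\cdots B^*_{c_l},
\]
as well as the ambient space, are intersections of relation subspaces in a tensor power of $B_1^*$. They form a distributive collection by Backelin's theorem, and their intersections are obtained by adding the corresponding adjacent degrees.

Given $\mathbf x$, the two factors of $B\otimes B$ provide two such collections $(X_i)$ and $(Y_i)$. The product of adapted bases shows that $(X_i\otimes Y_i)$ is distributive. Moreover
\[
\bigcap_{i\in I}(X_i\otimes Y_i)=\Big(\bigcap_{i\in I}X_i\Big)\otimes\Big(\bigcap_{i\in I}Y_i\Big)=C_I.
\]
By Lemmas \ref{lem:dist} and \ref{lem:koszul}, $F$ is totally Koszul. In particular $\Gamma$ is Koszul, so $\Gamma=A^!$ for a Koszul algebra $A$ of global dimension $d$. Since $\dim\Gamma_d>1$, the algebra $\Gamma$ is not Frobenius. Hence $F=F(A)$, and $A$ is not AS-regular.
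\end{proof}

\subsection{A leading term criterion}
The following variant of the PBW criterion allows homogeneous components of dimension greater than one. This freedom is what lets us reach the bound $n^2/4$.

Suppose that each $C_{e_i}$ is graded by a totally ordered set of \emph{colours}. For a word $w=e_{i_1}\cdots e_{i_l}$, the space $W=C_{e_{i_1}}\cdots C_{e_{i_l}}$ is then graded by sequences of colours, which we order lexicographically from the left. The \emph{leading term} of a non-zero vector is its highest non-zero component.

Assume that each $\phi_{e_i,e_j}$ sends some basis to vectors whose leading terms are pure tensors with pairwise different colour sequences. We view such a leading term $gh$ as an \emph{edge} from the line $kg\subset C_{e_i}$ to the line $kh\subset C_{e_j}$. A path has \emph{type} $w$ if its successive vertices lie in $C_{e_{i_1}},\dots,C_{e_{i_l}}$.

\begin{lemma}\label{lem:pbw}
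Suppose that for every $w$ of length at least $3$ the iterated coproduct $C_{|w|}\to W$ is injective and the number of paths of type $w$ is $\dim C_{|w|}$. Then $F$ is totally Koszul.
\end{lemma}
\begin{proof}
Fix $w$. The summands $C_I$ of $K(e_{i_1},\dots,e_{i_l})$ are subspaces of $W$. Let $Z_I$ be the span of the leading terms of elements of $C_I$. It has the same dimension as $C_I$. For the lexicographic filtration, the associated graded complex is $\bigoplus_IZ_I$, with signed inclusions as differentials.

In a fixed colour sequence, $Z_{\{i\}}$ is either zero or is obtained by prescribing a line in each of the factors $i$ and $i+1$. So at most two lines are prescribed in any factor, and we can choose a basis of that factor adapted to them. Hence the $Z_{\{i\}}$ form a distributive collection.

We have $Z_I\subset\bigcap_{i\in I}Z_{\{i\}}$. The right side is a tensor product over the blocks of consecutive factors joined by $I$. By the description just given, a block of length at least $2$ contributes a space with the paths of its type as a basis. The two sides therefore have equal dimension. Lemma \ref{lem:dist} shows that the associated graded complex is acyclic, and so is the original one.
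\end{proof}

\subsection{Global dimension two}
Let $R$ have basis $f_1,\dots,f_m$, and let $D=R^*$ have dual basis $d_1,\dots,d_m$. Put $t=\sum_if_id_i\in VVD$. Suppose that $R_3=0$ and that $A^!$ is not Frobenius. For $F=F(A)$ the non-zero spaces $C_x$ with $x\ne0$ are
\[
C_{(1,0)}=V,\quad C_{(0,1)}=D,\quad C_{(2,0)}=R,\quad C_{(1,1)}=V^*,\quad C_{(2,1)}=k.
\]
We write $V,D$ for $e_1,e_2$ in words. The map $R\to VV$ is the inclusion. The map $V^*\to VD$ contracts the first factor of $t$. The map $V^*\to DV$ contracts the second factor and interchanges the remaining two. The maps from $k$ to $VVD$, $VDV$ and $DVV$ are the cyclic rotations of $t$.

\begin{proof}[Proof of Theorem \ref{thm:C}(2)]
The Hilbert series $(1-nz+mz^2)^{-1}$ of $A$ has non-negative coefficients, so $m\le n^2/4$.

Let $\alpha_i$ and $\beta_i$ be the Euler characteristics of the complexes attached to $(DV)^i$ and $(DV)^iD$. They are non-negative by acyclicity. Sorting the summands by their last block gives $\alpha_0=1$, $\beta_{-1}=0$ and
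\[
\beta_i=m\alpha_i-n\beta_{i-1},\qquad\alpha_{i+1}=n\beta_i-n\alpha_i+\beta_{i-1}.
\]
For $m=1,2,3$ we find $\beta_1=-n$, $\alpha_2=2-n^2$ and $\alpha_3=9n-n^3$ respectively. Each is negative because $n^2\ge4m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}(3)]
Here $n\ge5$. Put $a=\lfloor n/2\rfloor-1\ge1$ and $b=\lceil n/2\rceil-1\ge2$. Give $V$ a basis $x_1,\dots,x_a,p,q,y_1,\dots,y_b$, with colours
\[
kx_1>\dots>kx_a>kp+kq>ky_1>\dots>ky_b.
\]
Choose $c\in k\setminus\{0,1\}$ and put $u=p+q$ and $v=p+cq$. The vectors $p,q,u,v$ span four different lines of the same colour.

Assume first that $m\ge5$. Take
\begin{align*}
f_1&=vy_b+y_ap+\textstyle\sum_{i=2}^ay_{i-1}x_i,&
f_2&=x_1y_b+y_bq+\textstyle\sum_{j<b}y_jy_j,\\
f_3&=py_1+y_bx_1,&
f_4&=x_1y_1+pp+\textstyle\sum_{j<b}y_jx_j,\\
f_5&=x_1u+qx_1+\textstyle\sum_{i=2}^ax_ix_i.
\end{align*}
In each relation the leading term is written first. There are $(a+1)(b+1)=\lfloor n^2/4\rfloor$ monomials $gh$ with $g\in\{x_1,\dots,x_a,p\}$ and $h\in\{q,y_1,\dots,y_b\}$. Discard the five which have the colours of the leading terms above, and choose $f_6,\dots,f_m$ to be distinct monomials among the rest.

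Colour $D$ by $kd_1>\dots>kd_m$. The table gives the leading terms of the images of the dual basis of $V^*$, where $2\le i\le a$ and $j<b$.
\[
\begin{array}{c|cccccc}
&x_1^*&x_i^*&p^*&q^*&y_j^*&y_b^*\\\hline
VD&ud_5&x_id_5&pd_4&x_1d_5&x_jd_4&x_1d_3\\
DV&d_3y_b&d_1y_{i-1}&d_1y_a&d_2y_b&d_2y_j&d_1v
\end{array}
\]
The relations $f_6,\dots,f_m$ do not affect this table, since their second letters are among $q,y_1,\dots,y_b$ and since $d_6,\dots,d_m$ have the lowest colours.

For each of the types $VV$, $VD$ and $DV$, the edges have pairwise different colour sequences. The only lines with both an incoming and an outgoing edge are $ku$, $kv$ and $kd_3$, and each has one edge of either kind. So the only paths with more than one edge are
\[
x_1\,u\,d_5,\qquad d_1\,v\,y_b,\qquad x_1\,d_3\,y_b.
\]
None has type $VVV$, so taking leading terms gives $RV\cap VR=0$. Since $m>1$, the algebra $A^!$ is not Frobenius. Lemma \ref{lem:pbw} now shows that $A$ is weakly regular.

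Assume next that $m=4$ and $a=b\ge2$. Keep $f_1$, and take
\begin{align*}
f_2&=x_2y_a+qq+y_ax_1+\textstyle\sum_{j<a}y_jy_j,\\
f_3&=x_1y_a+pp+y_ax_1+\textstyle\sum_{i=2}^ax_ix_i,\\
f_4&=x_1u+qx_a+\textstyle\sum_{j<a}y_jx_j.
\end{align*}
Colour $D$ by $kd_1>kd_2+kd_3>kd_4$, and put $d'=d_2+d_3$. The table becomes
\[
\begin{array}{c|cccccc}
&x_1^*&x_i^*&p^*&q^*&y_j^*&y_a^*\\\hline
VD&ud_4&x_id_3&pd_3&x_ad_4&x_jd_4&x_1d'\\
DV&d'y_a&d_1y_{i-1}&d_1y_a&d_2q&d_2y_j&d_1v
\end{array}
\]
The colour sequences are again pairwise different within each type. The only paths with more than one edge are $x_1ud_4$, $d_1vy_a$ and $x_1d'y_a$, and we conclude as before.

Finally, the condition $R_3=0$ defines an open subset of the Grassmannian of $m$-planes in $VV$. Over it, each $K(\mathbf x)$ is a complex of vector bundles, so acyclicity of its fibres is an open condition. Our example satisfies all of these countably many conditions. Hence so does the very general algebra.
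\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:D}]
By \eqref{eq:dual} we may assume $m=\rho$. For $m\ge5$ use Theorems \ref{thm:A} and \ref{thm:C}. For $m=1$ the relation is a non-degenerate tensor, and $A$ is Koszul and AS-regular \cite{Zh}. The algebra $k[x]$ is also Koszul and AS-regular.

If $m=0$ and $n\ge2$, then $\omega=(1,1)$, and the two coproducts are $\sum_iv_iv_i^*$ and $\sum_iv_i^*v_i$ for a basis $(v_i)$ of $V$. Give all basis vectors different colours, with $v_1$ and $v_2^*$ highest. The only edges are $v_1v_1^*$ and $v_2^*v_2$, so Lemma \ref{lem:pbw} applies.
\end{proof}

\section{A Koszul counterexample}

\begin{proof}[Proof of Theorem \ref{thm:E}]
Put $h=x_1x_2+x_2x_3+x_3x_4$ and $f=(x_2+x_3)x_2$. For the order $x_1>x_3>x_2>x_4$, the leading monomials $x_1x_2$ and $x_3x_2$ have no overlaps. So \eqref{eq:counter} is Koszul of global dimension $2$. For $d=2$, let $A$ be this algebra and put $Z=0$. For $d>2$, let $A$ be its free product with the polynomial ring on a $d$-dimensional space $Z$. Then $A$ is Koszul of global dimension $d$. We shall find a one-dimensional comodule over $H=\uaut(A)$ with a non-split self-extension. By \S\ref{sec:qh} this suffices.

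Let $V_i$ be the $2i$-fold dual of $V$, that is, the space $V$ with its coaction twisted by $S^{2i}$. Call a subspace of $V$ or $VV$ \emph{stable} if it is a subcomodule of $V_i$ or $V_iV_i$ for all large $i$. The space $R$ is stable, and stability is preserved by sums, intersections and tensor products.

For a subcomodule $Y\subset X_1X_2$, the \emph{right support} is the smallest subspace $X\subset X_2$ with $Y\subset X_1X$. The \emph{left support} is defined similarly. They are the images of the colinear maps
\[
X_1^*Y\to X_2\qquad\text{and}\qquad Y^{**}X_2^*\to X_1^{**}.
\]
Hence, if $Y\subset VV$ and $U\subset V$ are stable, so are the right support of the image of $Y$ in $(V/U)V$ and the left support of its image in $V(V/U)$. We obtain the following stable subspaces in turn.
\begin{enumerate}
\item The right and left supports of $R$ are $U_r=\langle x_2,x_3,x_4\rangle+Z$ and $U_l=\langle x_1,x_2,x_3\rangle+Z$.
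\item The image of $R$ in $(V/U_r)V$ has right support $L_2=kx_2$. Its image in $V(V/U_l)$ has left support $L_3=kx_3$.
\item With $U=L_2+L_3$ we have $R\cap UU=kf$. Its left support is $k(x_2+x_3)$.
\item We have $Y:=R\cap(VL_2+UV)=\langle h,f\rangle$. The image of $Y$ in $(V/L_2)V$ has right support $W=\langle x_2,x_4\rangle$.
\end{enumerate}
Fix $i$ so large that all of these are subcomodules. The line $k(x_2+x_3)$ projects isomorphically onto both $L_2$ and $L_3$, so $L_2\cong L_3$. We have $Y\subset V(W\oplus L_3)$. Projecting the second factor onto $L_3$, and onto $W/L_2$, gives
\[
L_2L_3\cong Y/kf\cong L_3\otimes(W/L_2).
\]
One-dimensional comodules are invertible, so $W/L_2\cong L_2$. Thus $W$ is a self-extension of $L_2$.

The substitution $x_1\mapsto x_1-x_3$, $x_4\mapsto x_4+x_2$, fixing the other generators, preserves $h$ and $f$. It is therefore a graded automorphism $g$ of $A$, and it defines a character $\chi$ of $H$. Since $\chi S^2=\chi$, this character acts on $V_i$ by $g$. As $g$ is not diagonalisable on $W$, the extension does not split.
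\end{proof}

\begin{thebibliography}{99}

\bibitem{Bi} J.~Bichon, \emph{Hopf-Galois objects and cogroupoids}, Rev. Un. Mat. Argentina \textbf{55} (2014); arXiv:1006.3014.

\bibitem{Ch} A.~Chirvasitu, \emph{Grothendieck rings of universal quantum groups}, J. Algebra \textbf{349} (2012), 80--97.

\bibitem{CWW} A.~Chirvasitu, C.~Walton and X.~Wang, \emph{On quantum groups associated to a pair of preregular forms}, arXiv:1605.06428.

\bibitem{CE} K.~Coulembier and P.~Etingof, \emph{$N$-spherical functors and tensor categories}, Int. Math. Res. Not. IMRN (2024), no.~14, 10615--10649.

\bibitem{DR} V.~Dlab and C.~M. Ringel, \emph{Quasi-hereditary algebras}, Illinois J. Math. \textbf{33} (1989), 280--291.

\bibitem{Do} S.~Donkin, \emph{Tilting modules for algebraic groups and finite dimensional algebras}, Handbook of tilting theory, London Math. Soc. Lecture Note Ser. 332, 2007, 215--257.

\bibitem{FG} J.~Flake and J.~Gruber, \emph{Monoidal Ringel duality and monoidal highest weight envelopes}, arXiv:2512.19558.

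\bibitem{FGH} J.~Flake, J.~Gruber and T.~Heidersdorf, \emph{An abelian envelope without the quotient property}, arXiv:2609.17467.

\bibitem{HNVVW} H.~Huang, V.~C. Nguyen, K.~B. Vashaw, P.~Veerapen and X.~Wang, \emph{Quantum-symmetric equivalence for superpotential algebras}, arXiv:2507.05612.

\bibitem{Ko} J.~Kock, \emph{Frobenius algebras and 2D topological quantum field theories}, London Math. Soc. Student Texts 59, 2004.

\bibitem{KV} B.~Kriegk and M.~Van den Bergh, \emph{Representations of non-commutative quantum groups}, Proc. Lond. Math. Soc. (3) \textbf{110} (2015), 57--82.

\bibitem{Ma} Yu.~I. Manin, \emph{Quantum groups and non-commutative geometry}, Centre de Recherches Math\'ematiques, Montr\'eal, 1988.

\bibitem{Pa} B.~Pareigis, \emph{Endomorphism bialgebras of diagrams and of non-commutative algebras and spaces}, Advances in Hopf algebras, Lecture Notes in Pure and Appl. Math. 158, 1994, 153--186.

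\bibitem{PP} A.~Polishchuk and L.~Positselski, \emph{Quadratic algebras}, University Lecture Series 37, Amer. Math. Soc., 2005.

\bibitem{RV} T.~Raedschelders and M.~Van den Bergh, \emph{The Manin Hopf algebra of a Koszul Artin-Schelter regular algebra is quasi-hereditary}, Adv. Math. \textbf{305} (2017), 601--660; arXiv:1509.03157.

\bibitem{Sm} S.~P. Smith, \emph{Some finite-dimensional algebras related to elliptic curves}, Representation theory of algebras and related topics (Mexico City, 1994), Amer. Math. Soc., 1996, 315--348.

\bibitem{Zh} J.~J. Zhang, \emph{Non-noetherian regular rings of dimension 2}, Proc. Amer. Math. Soc. \textbf{126} (1998), 1645--1653.

\end{thebibliography}
\end{document}
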